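\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Ll}{\mathbf L}
\newcommand{\M}{\mathcal M}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathbb V}
\newcommand{\s}{\mathfrak S}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sc}[1]{\mathbf S_{#1}}
\newcommand{\In}[1]{\mathbf M_{#1}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Rational cohomology of $\M_{3,4}$, and of $\M_{3,n}$ in low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10 (primary), 55R80, 11F75 (secondary).}
\keywords{Pointed curves of genus three, rational cohomology, local systems, Torelli group.}

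\begin{abstract}
We determine the rational cohomology of the moduli space of smooth curves of genus~3 with four marked points, together with its weights and the action of the symmetric group. For an arbitrary number of marked points, we obtain the same information in all degrees up to six.
\end{abstract}

\maketitle

\section{Introduction}

Write $\M_{3,n}$ for the moduli space of smooth complex projective curves of genus $3$ with $n$ ordered distinct marked points. For a partition $\mu$ of $k$, let $\Sc\mu$ be the corresponding irreducible representation of $\s_k$. Set $\In\mu=\mathrm{Ind}_{\s_k\times\s_{n-k}}^{\s_n}(\Sc\mu\boxtimes\Q)$ if $n\ge k$, and $\In\mu=0$ otherwise. Our result is the following.

\begin{thm}\label{main}
As graded Hodge structures with an action of the symmetric group:
\begin{enumerate}
\item\label{four} The group $\gr^WH^k(\M_{3,4};\Q)$ equals
$$\begin{cases}
\Sc4&k=0,\\
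(2\Sc4+\Sc{3,1})(-1)&k=2,\\
(\Sc4+\Sc{3,1})(-2)&k=4,\\
(3\Sc4+3\Sc{3,1}+2\Sc{2,2}+\Sc{2,1,1})(-3)&k=5,\\
(\Sc4+\Sc{3,1})(-4)+\Sc4(-6)&k=6,\\
\Sc4(-4)&k=7,\\
\Sc4(-5)+\Sc{2,1,1}(-6)+(2\Sc4+3\Sc{3,1}+\Sc{2,2}+\Sc{2,1,1})(-7)&k=8,\\
(3\Sc4+2\Sc{3,1})(-8)+(\Sc4+\Sc{3,1})(-9)&k=9,\\
2\Sc{2,2}(-9)+\Sc{2,2}(-10)&k=10,\\
\Sc4(-9)+\Sc{2,1,1}(-10)&k=11,\\
0&\text{otherwise.}
\end{cases}$$
\item\label{alln} For every $n\ge0$, the group $\gr^WH^k(\M_{3,n};\Q)$ equals
$$\begin{cases}
\In0&k=0,\\
0&k=1,3,\\
(\In0+\In1)(-1)&k=2,\\
\In1(-2)&k=4,\\
(\In2+\In3+\In{2,1}+\In4+\In5)(-3)&k=5,\\
(\In4+\In{3,1}+\In{3,2})(-4)+\In0(-6)&k=6.
\end{cases}$$
In particular, $b_5(\M_{3,n})=\binom n2+3\binom n3+\binom n4+\binom n5$ and $b_6(\M_{3,n})=1+4\binom n4+5\binom n5$.
\end{enumerate}
\end{thm}

The cohomology of $\M_{3,n}$ was found by Looijenga and Getzler--Looijenga for $n\le1$ (\cite{Lo,GL}) and by Tommasi for $n=2$ (\cite{To}). Recently Bergstr\"om and Wennink \cite{BW} settled $n=3$ with a computer implementation of Deligne's weight spectral sequence. To our knowledge, no case with $n\ge4$ was known. Equivariant Euler characteristics are available for $n\le7$ from Bergstr\"om's point counts \cite{Be}, and the two highest weights are described by graph complexes (\cite{CGP,PW}). We use the results for $n\le3$ as input, but no further machine computation.

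The cohomology of $\M_{3,n}$ is of Tate type for $n\le7$ (\cite{CLPW}), and one would like to know it completely in this range. We do not achieve this. For $n\ge5$ the groups of degree at least $7$ remain open, and they involve local systems of weight $5$ whose cohomology we have not determined.

We work with the forgetful map $\M_{3,n}\to\M_3$, whose fibre over $C$ is the configuration space $F(C,n)$. Its Leray spectral sequence is built from the cohomology of the symplectic local systems on $\M_3$. Those of weight at most $3$ can be read off from the cases $n\le3$. We obtain those of weight $4$ by comparing $\M_3$ with the moduli space $\A_3$ of abelian threefolds, reversing the direction taken by Hain \cite{H2} for constant coefficients. The cohomology of $\A_3$ is bounded by means of Franke's theorem, which was applied to $\A_4$ and $\A_5$ in \cite{A45}.

The spectral sequence does not degenerate, because the Torelli group acts non-trivially on the cohomology of $F(C,n)$; see \cite{St,DH} for this action. We compute the differentials by taking residues along the divisor of curves with an elliptic tail.

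In \S~\ref{leray} we deduce Theorem~\ref{main} from three propositions. The two that concern local systems are proved in \S\S~\ref{even} and~\ref{odd}. The last section reviews Totaro's complex and proves the remaining proposition, independently of the other two.

\subsection*{Notation}\mbox{}

{\small\noindent\begin{tabular}{ll}
$\Ll$& the class of $\Q(-1)$ in the Grothendieck group of mixed Hodge structures.\\
$\wp(T^\bullet)$& the polynomial $\sum_i[T^i]t^i$ of a graded mixed Hodge structure.\\
$s_\mu$, $m_\mu$& the classes of $\Sc\mu$ and $\In\mu$.\\
$\mu'$& the partition conjugate to $\mu$.\\
$V_\lambda$& the irreducible representation of $\Sp_{2g}$ of highest weight $\lambda$.\\
$V$& the standard representation of $\Sp_6$, with symplectic basis $e_i,f_i$.\\
$V'\oplus V''$& the restriction of $V$ to $\Sp_4\times\Sp_2$.\\
$\V_\lambda$& the local system of weight $|\lambda|$ on $\M_g$ or $\A_g$ attached to $V_\lambda$.\\
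$\Mct_{g,n}$& the moduli space of stable pointed curves of compact type.\\
$\mathcal H_3$& the hyperelliptic divisor in $\M_3$.\\
$S$& the divisor $\Sym^2\A_1$ of products in $\A_2$.
\end{tabular}}

\medskip
Moduli spaces are regarded as stacks, and weights are those of the theory of mixed Hodge modules \cite{Sa}. Tate twists are sometimes omitted when they are determined by the weights.

\section{Rational cohomology of $\M_{3,n}$}\label{leray}

Let $R^q$ be the local system on $\M_3$ with fibre $H^q(F(C,n);\Q)$. The graded pieces of its weight filtration are sums of Tate twists of the $\V_\lambda$ with $|\lambda|\le\min(q,n)$. We use two successive spectral sequences
\begin{equation}\label{ss}
H^p(\M_3;\gr^WR^q)\Longrightarrow H^p(\M_3;R^q)\Longrightarrow H^{p+q}(\M_{3,n};\Q).
\end{equation}
Every differential increases $p$, increases $p+q$ by one, and preserves weights. It also commutes with $\s_n$ and with pull-back along the maps that forget marked points.

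By Johnson's work (\cite{Jo}, see \cite[\S5]{H1}), the group $H^1(\M_3;\V_\lambda)$ vanishes unless $\lambda=(1,1,1)$. In that case it is spanned by the class $\nu$ of the Johnson homomorphism. Hence an element of the Torelli group with Johnson invariant $\tau\in V_{1,1,1}$ acts on $R^q$, to first order, by a map $\partial_\tau\colon\gr^W_wR^q\to\gr^W_{w-1}R^q$ that is linear in $\tau$. The first differential in \eqref{ss} is $x\mapsto\partial(x\cup\nu)$.

\begin{prop}\label{local}
The local systems $\V_1,\V_2,\V_3,\V_4$ have no cohomology on $\M_3$. For the other $\lambda$ with $|\lambda|\le4$, the cohomology is given by the middle column of Table~\ref{tab}.
\end{prop}

Denote by $f_\lambda=\sum_{q,j}[\mathrm{Hom}(\V_\lambda(-j),\gr^WR^q)]\,\Ll^jt^q$ the equivariant multiplicity of $\V_\lambda$. The left-hand side of \eqref{ss} then has polynomial $\sum_\lambda\wp(H^\bullet(\M_3;\V_\lambda))f_\lambda$.

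\begin{table}[ht]
\caption{Local systems on $\M_3$ and their multiplicities}\label{tab}
$\begin{array}{l|l|l}
\lambda&\wp(H^\bullet(\M_3;\V_\lambda))&f_\lambda\text{ for }n\le4\\\hline
0&1+\Ll t^2+\Ll^6t^6&m_0+\Ll t^2m_1+\Ll^2t^3m_3+\Ll^3t^4m_{2,2}+\Ll^3t^5m_4\\
1,1&\Ll^3t^3&t^2m_2+\Ll^2t^5m_4\\
2,1&\Ll^3t^2+\Ll^7t^5&t^3m_{2,1}+\Ll t^4(m_4+m_{3,1})\\
1,1,1&\Ll^2t+\Ll^7t^5+(\Ll^8+\Ll^9)t^6&t^3m_3+\Ll t^4m_{2,2}\\
3,1&\Ll^6t^4+\Ll^{10}t^7&t^4m_{2,1,1}\\
2,2&\Ll^4t^3+\Ll^8t^6&t^4m_{2,2}\\
2,1,1&\Ll^8t^6&t^4m_{3,1}
\end{array}$
\end{table}

Two pairings will appear. The first is the projection
$$\psi\colon V_{1,1,1}\otimes V_{1,1,1}\to\textstyle\bigwedge^2V_{1,1,1}=V_{2,2}\oplus\Q\to V_{2,2}.$$
For the second, view $V_{2,1}$ inside $\Sym^2V\otimes V=\mathfrak{sp}_6\otimes V$. The map $(X\otimes v)\otimes\tau\mapsto X\tau\otimes v$ then defines
$$\varphi\colon V_{2,1}\otimes V_{1,1,1}\to V_{1,1,1}\otimes V=V_{2,1,1}\oplus V_{1,1}\to V_{2,1,1}.$$

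\begin{prop}\label{fibre}\mbox{}
\begin{enumerate}
\item[(a)] For $n\le4$, the last column of Table~\ref{tab} gives $f_\lambda$. For arbitrary $n$, it gives $f_\lambda$ modulo $t^5$ if $\lambda\neq0,(1,1,1)$. It gives $f_{1,1,1}$ modulo $t^6$ after adding $\Ll t^4m_5+\Ll^2t^5m_{3,1,1}$. It gives $f_0$ modulo $t^7$ after adding $\Ll^4t^5m_{3,1,1}+t^6(\Ll^4m_{3,2}+A)$, for a certain representation $A$ that vanishes if $n\le5$. Each term $m_\mu$ is spanned by pull-backs from $n=|\mu|$.
\item[(b)] For $n=5$, the part of $\gr^WR^6$ of type $\V_{1,1,1}$ is $\s_5$-invariant, and $\V_{2,1}(-1)$ does not occur in $\gr^WR^5$. Moreover $f_\lambda=t^5s_{\lambda'}$ if $|\lambda|=5$.
\item[(c)] The map $\partial$ identifies the terms $m_3$, $m_{2,2}$, $m_{3,1,1}$ of $f_0$ with the same terms of $f_{1,1,1}$, and it is injective on $A$.
\item[(d)] Let $n=q=4$. On the $\Sc{2,2}$-part, the component of $\partial$ from $\V_{1,1,1}$ to $\V_{2,2}$ is a non-zero multiple of $\psi$. On the $\Sc{3,1}$-part, the component from $\V_{2,1}$ to $\V_{2,1,1}$ is a non-zero multiple of $\varphi$.
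\end{enumerate}
\end{prop}

\begin{prop}\label{prod}\mbox{}
\begin{enumerate}
\item[(a)] Cup product with $\nu$, followed by $\psi$ and by $\varphi$ respectively, gives isomorphisms
$$H^5(\M_3;\V_{1,1,1})(-1)\to H^6(\M_3;\V_{2,2}),\qquad H^5(\M_3;\V_{2,1})(-1)\to H^6(\M_3;\V_{2,1,1}).$$
\item[(b)] $\gr^W_8H^2(\M_3;\V_{2,2,1})=0$.
\end{enumerate}
\end{prop}

We also need one differential of second order. Let $\kappa=[\mathcal H_3]$, which generates $H^2(\M_3;\Q)$.

\begin{lem}\label{second}
Let $n=4$. In the first spectral sequence of \eqref{ss}, the term $\Ll^4s_{2,2}$ in position $(p,q)=(2,4)$ maps isomorphically onto the term $\Ll^4s_{2,2}$ in position $(3,4)$.
\end{lem}

\begin{proof}
Set $\mathbb W=\mathrm{Hom}_{\s_4}(\Sc{2,2},R^4)$. Its constituents with non-zero cohomology are $\V_{2,2}$, $\V_{1,1,1}(-1)$ and $\Q(-3)$, of weights $4$, $5$ and $6$. Let $z$ generate the last one, and let $\zeta\in H^1(\M_3;W_5\mathbb W)$ be its image under the connecting map. We have to show that $\kappa\cup\zeta\ne0$.

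Take two elements of the Torelli group, with invariants $\tau_1,\tau_2$. Their commutator moves a lift of $z$ by $[\partial_{\tau_1},\partial_{\tau_2}]z$. By Proposition~\ref{fibre}(c),(d), the $V_{2,2}$-component of this vector is a non-zero multiple of $\psi(\tau_1\otimes\tau_2)$. The kernel of the Johnson homomorphism acts trivially on $W_5\mathbb W$. It is generated by the separating Dehn twists (\cite{Jo}), which are all conjugate in genus $3$. Therefore a separating twist moves $z$ by a vector $r\in W_4\mathbb W$ with non-zero $V_{2,2}$-component.

Local systems of odd weight have no cohomology on $\mathcal H_3$, because of the hyperelliptic involution. So $\zeta|_{\mathcal H_3}$ comes from a class $\zeta'\in H^1(\mathcal H_3;W_4\mathbb W)$, and $\kappa\cup\zeta$ comes from its Gysin image $i_*\zeta'\in H^3(\M_3;W_4\mathbb W)$.

The closure of $\mathcal H_3$ meets the boundary stratum $\M_{2,1}\times\A_1$ along the Weierstrass divisor, and the residue of $\zeta'$ there is $r$. Hence the residue of $i_*\zeta'$ has degree $6r\neq0$ on a fibre of $\M_{2,1}\to\M_2$. Finally, $H^3(\M_3;W_4\mathbb W)$ injects into $H^3(\M_3;W_5\mathbb W)$, since $H^2(\M_3;\gr_5^W\mathbb W)=0$.
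\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with \eqref{alln}. A local system with $|\lambda|\ge5$ could contribute to total degree at most $6$ only through $H^0$ or $H^1$, and these vanish. So the terms of \eqref{ss} with $p+q\le6$ are $\Ll^6m_0$ in position $(6,0)$ and those of Table~\ref{low}. The table also shows position $(3,4)$, which is the only non-zero one with $p+q=7$ and $p\ge3$.

\begin{table}[ht]
\caption{The groups $H^p(\M_3;\gr^WR^q)$ in low degree}\label{low}
$\begin{array}{r|cccc}
6&\Ll^4m_{3,2}+A\\
5&\Ll^3m_4+\Ll^4m_{3,1,1}&\Ll^4m_{3,1,1}\\
4&\Ll^3m_{2,2}&\Ll^3(m_{2,2}+m_5)&\Ll^4(m_{2,2}+m_4+m_{3,1})&\Ll^4m_{2,2}\\
3&\Ll^2m_3&\Ll^2m_3&\Ll^3(m_3+m_{2,1})&0\\
2&\Ll m_1&0&\Ll^2m_1&\Ll^3m_2\\
1&0&0&0&0\\
0&m_0&0&\Ll m_0&0\\\hline
q/p&0&1&2&3
\end{array}$
\end{table}

By Proposition~\ref{fibre}(c), the terms $m_3$, $m_{2,2}$, $m_{3,1,1}$ in columns $0$ and $1$ cancel, and $A$ does not survive.

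To see that a term $m_\mu$ consists of permanent cycles, it is enough to take $n=|\mu|$. For $n=4$, the terms $m_4$ and $m_{3,1}$ in position $(2,4)$ have no target of the same type, so they are permanent cycles. Lemma~\ref{second} then shows that the two terms $\Ll^4m_{2,2}$ cancel for every $n$.

Next consider $\Ll^4m_{3,2}$ in position $(0,6)$, with $n=5$. Its possible targets lie in positions $(1,6)$, $(2,5)$ and $(3,4)$. The first two contain no copy of $\Ll^4s_{3,2}$, by Propositions~\ref{fibre}(a),(b) and~\ref{prod}(b). The third has already been cancelled in the first spectral sequence.

The term $\Ll^6m_0$ comes from $\M_3$. All remaining differentials starting in total degree at most $6$ vanish for reasons of weight. This proves \eqref{alln}.

Now let $n=4$. Then $m_0=m_4=s_4$, $m_1=m_3=s_4+s_{3,1}$, $m_2=s_4+s_{3,1}+s_{2,2}$ and $m_{2,1}=s_{3,1}+s_{2,2}+s_{2,1,1}$. This gives \eqref{four} for $k\le6$. By Table~\ref{tab}, the terms of higher total degree are
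\begin{align*}
&t^7\,\Ll^4(s_4+s_{2,2})+t^8\big(\Ll^5s_4+\Ll^6s_{2,1,1}+\Ll^7(2s_4+3s_{3,1}+s_{2,2}+s_{2,1,1})\big)\\
&+t^9\big(\Ll^8(3s_4+3s_{3,1}+s_{2,2})+\Ll^9(s_4+s_{3,1})\big)\\
&+t^{10}\big(\Ll^8(s_{3,1}+s_{2,2})+2\Ll^9s_{2,2}+\Ll^{10}s_{2,2}\big)+t^{11}(\Ll^9s_4+\Ll^{10}s_{2,1,1}).
\end{align*}
We have seen that the differentials from degree $6$ kill exactly $t^7\Ll^4s_{2,2}$. By Propositions~\ref{fibre}(d) and~\ref{prod}(a), the first differential from position $(5,4)$ maps onto the term $\Ll^8(s_{3,1}+s_{2,2})$ in position $(6,4)$. After these cancellations, no two terms in consecutive degrees share both their weight and their representation. This proves \eqref{four}.
\end{proof}

\section{Local systems of weight four}\label{even}

In this section we prove Proposition~\ref{local} for $|\lambda|=4$. Since $\lambda$ is even, the Torelli map identifies $H_c^\bullet(\M_3;\V_\lambda)$ with $H_c^\bullet(\A_3\setminus D;\V_\lambda)$, where $D$ is the locus of products.

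By Eichler--Shimura theory and Petersen's theorem \cite[Theorem 2.1]{Pe}, the polynomials $\wp(H^\bullet_c)$ in genus $1$ and $2$ are as follows. Local systems of odd weight have no cohomology.
\begin{equation}\label{genus12}
\begin{array}{c|cc}\A_1&\V_0&\V_2,\V_4,\V_6,\V_8\\\hline&\Ll t^2&t\end{array}
\qquad
\begin{array}{c|cccc}\A_2&\V_0&\V_2,\V_4&\V_{1,1}&\V_{3,1},\V_{2,2}\\\hline&\Ll^2t^4+\Ll^3t^6&\Ll t^3&t^3&0\end{array}
\end{equation}

\begin{lem}\label{franke}
Let $|\lambda|=4$ and $k\le7$. Then $H^k(\A_3;\V_\lambda)=0$, except that $H^5(\A_3;\V_4)$ and $H^7(\A_3;\V_4)$ have dimension at most $1$. Moreover $H^\bullet(\A_3;\V_{3,1})=0$.
\end{lem}

\begin{proof}
Franke's spectral sequence \cite[Theorem 19]{Fr} gives
$$\dim H^k(\A_3;\V_\lambda)\le\sum_{P,w}\dim H^{k-\ell(w)}\big(\mathfrak m_P,K_P;L^2_{\mathrm{disc}}(M_P)\otimes E_{w(\lambda+\rho)-\rho}\big).$$
Here $\rho=(3,2,1)$, and $P$ runs over the standard parabolic subgroups of $\Sp_6$, including $\Sp_6$. The Levi factor $M_P$ has Lie algebra $\mathfrak m_P$ modulo its split centre, maximal compact subgroup $K_P$, level one discrete spectrum $L^2_{\mathrm{disc}}(M_P)$ and irreducible representations $E_\mu$. The element $w$ runs over the Kostant representatives such that $-w(\lambda+\rho)$ restricts to the closed positive chamber of the split centre.

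The discrete spectrum is built from cuspidal representations of general linear groups (\cite{MW,Ar}). The ones relevant here are algebraic, of level one and of motivic weight at most $14$. By \cite[Theorem F]{CL}, they are trivial or attached to the cusp form of weight $12$. The latter would require two entries of $\pm(\lambda+\rho)$ to differ by $11$, which does not happen. So only trivial representations contribute.

Consequently $E_{w(\lambda+\rho)-\rho}$ is one-dimensional. The chamber condition then forces $w$ to be the longest Kostant representative, and $\lambda$ to be a character of $M_P$. In particular, $\ell(w)$ is the dimension of the unipotent radical of $P$. Only two cases have $\ell(w)\le7$.

The first is $\lambda=(4)$ and $M_P=\GL_1\times\Sp_4$. Here $\ell(w)=5$, and we get one class in each of the degrees $5,7,9,11$. The second is $\lambda=(2,2)$ and $M_P=\GL_2\times\Sp_2$. Here $\ell(w)=7$ and the coefficients are $\det^{-7}$. They have no $K_P$-invariants, so nothing arises in degree $7$.

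For $\lambda=(3,1)$, every possible $M_P$ starts with a factor $\GL_1$ acting with the odd weight $-9$. So all terms vanish.
\end{proof}

\begin{lem}\label{restr}
Let $g\in\{2,3\}$ and $m\in\{2,4\}$. Restriction to $\A_{g-1}\times\A_1$, followed by projection to $\V_0\boxtimes\V_m$, maps $H_c^{p+1}(\A_g;\V_m)$ onto $H^p_c(\A_{g-1};\Q)\otimes H^1_c(\A_1;\V_m)$.
\end{lem}

\begin{proof}
The underived direct image of $\V_m$ on the Satake compactification restricts to the constant sheaf $\Q$ on $\A_{g-1}$. This sheaf is generated by the $m$-th power of the vanishing cycle. We get a connecting map $H^p_c(\A_{g-1};\Q)\to H_c^{p+1}(\A_g;\V_m)$.

Pull it back to the product of the Satake compactifications of $\A_{g-1}$ and $\A_1$. The preimage of the stratum $\A_{g-1}$ is the disjoint union of $\A_{g-2}\times\A_1$ and $\A_{g-1}\times\{\infty\}$. On the first component, the generator lies in $\V_m\boxtimes\V_0$. On the second it lies in $\V_0\boxtimes\V_m$, and the connecting map is the product with the generator of $H^1_c(\A_1;\V_m)$.
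\end{proof}

The map $\A_2\times\A_1\to D$ is finite, and it is injective outside $S\times\A_1$. Hence there is an exact sequence
$$\cdots\to H^k_c(D;\V_\lambda)\to\alpha^k\to\beta^k\to H^{k+1}_c(D;\V_\lambda)\to\cdots,$$
where $\alpha^k=H^k_c(\A_2\times\A_1;\V_\lambda)$ and $\beta^k=H^k_c(\A_1^3;\V_\lambda)^{\s_2}/H^k_c(\A_1^3;\V_\lambda)^{\s_3}$. The dimension of $\beta^k$ is the multiplicity of $\Sc{2,1}$ in $H^k_c(\A_1^3;\V_\lambda)$. The branching rules and \eqref{genus12} give Table~\ref{branch}.

\begin{table}[ht]
\caption{Restriction to the locus of products}\label{branch}
{\small$\begin{array}{l|l|l|l}
\lambda&\text{even constituents on }\Sp_4\times\Sp_2&\wp(\alpha^\bullet)&\wp(\beta^\bullet)\\\hline
4&V_4\boxtimes V_0+V_2\boxtimes V_2+V_0\boxtimes V_4&\Ll t^4+2\Ll^2t^5+\Ll^3t^7&\Ll t^4+\Ll^2t^5\\
3,1&(V_{3,1}+V_2)\boxtimes V_0+(V_2+V_{1,1}+V_0)\boxtimes V_2&(1+\Ll)t^4+2\Ll^3t^5+\Ll^4t^7&\Ll t^4+2\Ll^3t^5\\
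2,2&(V_{2,2}+V_{1,1}+V_0)\boxtimes V_0+V_2\boxtimes V_2&\Ll t^4+\Ll^2t^5+\Ll^5t^6+\Ll^6t^8&\Ll t^4+\Ll^5t^6\\
2,1,1&(V_2+V_{1,1})\boxtimes V_0+V_{1,1}\boxtimes V_2&t^4+(\Ll^2+\Ll^3)t^5&\Ll^3t^5
\end{array}$}
\end{table}

\begin{lem}\label{surj}
The maps $\alpha^k\to\beta^k$ are surjective.
\end{lem}

\begin{proof}
Say that a class on $\A_1^3$ has type $(a,b,c)$ if it has coefficients in $\V_a\boxtimes\V_b\boxtimes\V_c$.

By Lemma~\ref{restr}, the class in $\alpha^4$ coming from $V_2\boxtimes V_2$ restricts to a non-zero sum of classes of types $(2,0,2)$ and $(0,2,2)$. It has no component of type $(2,2,0)$, so it is not $\s_3$-invariant. Thus it generates $\beta^4$. For the same reason, the class in $\alpha^5$ coming from $V_m\boxtimes V_0$ is non-zero in $\beta^5$.

Since $H^5_c(\M_2;\Q)=0$, restriction $H^4_c(\A_2;\Q)\to H^4_c(S;\Q)$ is an isomorphism. For $\lambda=(2,2)$, the image of $\alpha^6$ therefore corresponds to the vector fixed by $\Sp_4\times\Sp_2$. This vector is not fixed by $\s_3$, since otherwise it would be fixed by $\Sp_6$.

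It remains to treat $\beta^5$ for $\lambda=(3,1)$. Suppose that the classes coming from $V_2\boxtimes V_0$ and $V_0\boxtimes V_2$ were dependent in $\beta^5$. Then the highest weight vector of $V_2\boxtimes V_0$ would be fixed by the copy of $\Sp_4$ acting on the last two factors. It would be killed by all simple root vectors of $\Sp_6$. This is impossible, as its weight is $(2,0,0)\ne\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local} for $|\lambda|=4$]
By Lemma~\ref{surj}, the polynomial $\wp(H_c^\bullet(D;\V_\lambda))$ for $\lambda=(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ is, respectively,
$$\Ll^2t^5+\Ll^3t^7,\qquad t^4+\Ll^4t^7,\qquad\Ll^2t^5+\Ll^6t^8,\qquad t^4+\Ll^2t^5.$$
We combine this with Lemma~\ref{franke} and Poincar\'e duality on $\A_3$. For $\lambda=(3,1)$ we get $H^k_c(\M_3;\V_\lambda)\cong H^{k-1}_c(D;\V_\lambda)$ for all $k$. For $(2,2)$ and $(2,1,1)$ the same holds if $k\ge6$. For $\lambda=(4)$, Lemma~\ref{restr} shows that $H^k_c(\A_3;\V_4)\to H^k_c(D;\V_4)$ is bijective for $k\ge5$. So $H^k_c(\M_3;\V_4)=0$ for $k\ge6$.

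The mapping class group has virtual cohomological dimension $7$ (\cite{Ha}), so $H_c^k(\M_3;\V_\lambda)=0$ for $k\le4$. The four Euler characteristics are $0,0,0,1$ by \cite[Table 4]{BG}. It follows that $H^5_c(\M_3;\V_\lambda)=0$ for $\lambda\ne(3,1)$. Poincar\'e duality on $\M_3$ completes the proof.
\end{proof}

\section{Local systems of odd weight}\label{odd}

We first extract the local systems of small weight from the literature. Then we prove Proposition~\ref{prod}.

\begin{proof}[Proof of Proposition~\ref{local} for $|\lambda|\le3$]
The results of \cite{Lo,GL}, \cite[Theorem 1.1]{To} and \cite{BW} say that, for $n\le3$, the polynomial $\wp(H^\bullet(\M_{3,n};\Q))$ is
\begin{multline*}
m_0+\Ll t^2(m_0+m_1)+\Ll^2t^4m_1+\Ll^3t^5(m_2+m_3+m_{2,1})\\
+\Ll^6t^6m_0+\Ll^7t^8(m_1+m_3+m_{2,1})+(2\Ll^8+\Ll^9)t^9m_3.
\end{multline*}
We argue by induction on $n$. The new terms in \eqref{ss} are $H^p(\M_3;\V_\lambda)\otimes\Sc{\lambda'}$ with $|\lambda|=q=n$.

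All non-zero terms come from the fibre power of the universal curve, except those arising from $\Ll^2t^3m_3$ in $f_0$. The Leray spectral sequence of the fibre power degenerates, so the former are permanent cycles.

On the latter, the first differential is the product with $\nu$ on $H^\bullet(\M_3;\Q)$. We have $\kappa\cup\nu=0$, because $\nu$ vanishes on $\mathcal H_3$. Also $H^7(\M_3;\V_{1,1,1})=H^7(\M_3\setminus\mathcal H_3;\V_{1,1,1})=0$, because $\M_3\setminus\mathcal H_3$ is affine. Later differentials have no target of the right weight. So the only cancellation is the one between positions $(0,3)$ and $(1,3)$, and subtraction gives Table~\ref{tab}.
\end{proof}

Let $\lambda$ be odd, and let $\mathrm{IC}$ be the intersection complex of $\V_\lambda$ on $\overline\M_3$, normalized to start in degree~$0$. Consider the Torelli map $\Phi$ from $\overline\M_3$ to the Satake compactification $X=\A_3\sqcup\partial X$, where $\partial X=\A_2\sqcup\A_1\sqcup\A_0$.

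The preimage of $\A_3$ is $\Mct_3$. There $\Phi$ is semismall: its fibres have dimension at most one, and they are finite outside $D$. By the decomposition theorem, $R\Phi_*\mathrm{IC}$ has a direct summand $\mathcal F$ such that $\mathcal F[6]$ is the intermediate extension of the perverse sheaf $R\Phi_*\V_\lambda[6]$ on $\A_3$. Hence $\mathcal F|_{\partial X}$ lies in perverse degrees at most $5$. We have an exact sequence
\begin{equation}\label{sat}
H^{k-1}(\partial X;\mathcal F)\to H^k_c(\Mct_3;\V_\lambda)\to H^k(X;\mathcal F),
\end{equation}
whose last term is pure of weight $k+|\lambda|$.

\begin{lem}\label{ct}
If $\lambda$ is $(2,1)$ or $(1,1,1)$, then $\gr^W_4H^7_c(\Mct_3;\V_\lambda)=0$.
\end{lem}

\begin{proof}
By \eqref{sat}, it suffices to prove $\gr_4^WH^6_c(\A_g;\mathcal F)=0$ for $g\le2$. For $g=0$ this follows from the bound on perverse degrees.

We use the description of the stalks of $\mathrm{IC}$ in \cite{CKS}. At a stable curve with monodromy logarithms $N_e$, the stalk is computed by the complex with terms $\bigoplus_{|J|=q}(\prod_{e\in J}N_e)V_\lambda$. Each summand lies in $V_\lambda(-q)$, with its limit mixed Hodge structure. In particular, $\mathcal H^q(\mathrm{IC})$ has weights at least $2q$.

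\emph{The stratum $\A_1$.} Here $H^6_c(\A_1;\mathcal F)=H^2_c(\A_1;\mathcal H^4\mathcal F)$. It suffices to show that $H^4(\Phi^{-1}(E);\mathrm{IC})$ has weights greater than $2$ for a general elliptic curve $E$.

Stratify this fibre by dual graphs. On a stratum of dimension $d$, the graded pieces of $\mathcal H^q(\mathrm{IC})$ have finite monodromy. So $H^p_c(\mathcal H^q(\mathrm{IC}))$ has weights at least $2(p+q-d)$. This settles the strata with $d\le2$.

The only other stratum consists of irreducible curves with two nodes, and it is a finite quotient of $F(E,4)/E$. There $N_1,N_2$ lie in commuting copies of $\mathfrak{sl}_2$, so $\mathcal H^q(\mathrm{IC})=0$ for $q>0$. Weight $2$ could then occur only if $H^2(F(E,4);\Q)$ had a part of weight $4$. In Totaro's complex (see \S~\ref{conf}), this part is the kernel of the differential on the span of the products $G_{ij}G_{kl}$. The kernel is zero, because the three diagonals are independent in $H^2(E^3;\Q)$.

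\emph{The stratum $\A_2$.} Its preimage is the image of $\Mct_{2,2}$ under gluing. These curves have either one non-separating node, or two with the same monodromy logarithm $N$. Thus $\mathcal H^0(\mathrm{IC})$ is $\mathbb K=\ker N$. The only other cohomology sheaf is $\mathcal H^1(\mathrm{IC})$, with stalk $(\mathbb K\cap\im N)(-1)$ at the curves with two such nodes.

Let $f\colon\Mct_{2,2}\to\A_2$ be the projection, and let $h$ be its restriction to the divisor $\Mct_{1,2}\times\Mct_{1,2}$. The fibre of $h$ over $E_1\times E_2\in S$ consists of two copies of $E_1\times E_2$. Then $R\Phi_*\mathrm{IC}|_{\A_2}$ is an iterated extension of direct summands of
\begin{equation}\label{three}
Rf_*\mathbb K,\qquad Rh_*\mathbb K[-1],\qquad Rh_*(\mathbb K\cap\im N)(-1)[-1].
\end{equation}
Write $V_\lambda=\bigoplus_{c\le2}K_c\boxtimes V_c$ under $\Sp_4\times\Sp_2$. The graded pieces of $\mathbb K$ are the $K_c$, of weight $3-c>0$.

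It follows that the simple constituents of $\mathcal F|_{\A_2}$ have the form $\mathbb U[-q]$, where $\mathbb U$ is a symplectic local system of positive weight. Either $\mathbb U$ lives on $\A_2$ and $q\le2$, or it lives on $S$ and $q\le3$. By \eqref{genus12}, such a constituent contributes to $\gr^W_4H^6_c$ only if it lives on $S$, has $q=3$, and contains $(\V_m\boxtimes\V_0)(-1)$ with $m>0$ even. We exclude this for each complex in \eqref{three}.

For the third complex, $\bigwedge^2V'\otimes K_c$ would have to contain $V_{5-c}\boxtimes V_0$. This is impossible, since $\bigwedge^2V'$ has no weight $(2,0)$.

For the second complex, the weights force $m=2$. Let $\mathfrak n$ be the Heisenberg subalgebra of $\mathfrak{sp}_6$ with centre spanned by $N$. There is an exact sequence
$$H^0(\mathfrak n/N;V_\lambda/NV_\lambda)(-1)\to H^2(E_1\times E_2;\mathbb K)\to H^2(\mathfrak n;V_\lambda).$$
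The first term has weights at least $5$. By Kostant's theorem, the last one is the representation $V_{3,2}$ or $V_{2,2}$ of $\Sp_4$. Neither contains $V_2\boxtimes V_0$.

For the first complex, recall that $\Mct_{2,2}$ is a small resolution of the fibre square of the universal curve. The sheaf $R^qf_*\Q$ is the sum of a local system on $\A_2$ and a local system $T^q$ on $S$. Let $\epsilon_1,\epsilon_2\in T^2$ be the pull-backs, from the two factors, of the difference of the point classes of $E_1$ and $E_2$. Then $T^3=\epsilon_1V'\oplus\epsilon_2V'$.

Since $(3,0,0)$ is not a weight of $V_\lambda$, the constituent in question can occur in $T^3\otimes K_c$ only for $\lambda=(2,1)$ and $c=2$. In that case the action of $\mathfrak n$ gives a map $K_1\to V'\otimes K_2$. It is injective because $V_\lambda^{\mathfrak n}=K_2$, and both sides have dimension $16$. So the connecting map of the weight filtration of $\mathbb K$ sends $\epsilon_i\otimes K_1$ onto $\epsilon_iV'\otimes K_2$. Thus $T^3\otimes K_2$ does not contribute to $Rf_*\mathbb K$.
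\end{proof}

\begin{proof}[Proof of Proposition~\ref{prod}(a)]
Let $\lambda$ be as in Lemma~\ref{ct}, and let $x$ generate $H^5(\M_3;\V_\lambda)=\Q(-7)$. Write $\Mct_3=\M_3\sqcup\Delta\sqcup\Phi^{-1}(\Sym^3\A_1)$, where $\Delta=\M_{2,1}\times\A_1$.

A fibre of $\Phi$ over $\Sym^3\A_1$ consists of the three elliptic factors, meeting at a point. By parity, only its first cohomology contributes. By \eqref{genus12}, a class of weight $4$ in $H^6_c$ of the last stratum would then require the weight $(3,0,0)$ in $V_\lambda$. So Lemma~\ref{ct} also holds for $\M_3\sqcup\Delta$. Dually, $x$ has a non-zero residue in
$$H^4(\Delta;\V_\lambda)=H^3(\M_2\times\A_1;\V_\lambda\otimes V').$$

By \eqref{genus12}, only the constituents $\V_{1,1}\boxtimes\V_0$ contribute to $\gr^W_4H^5_c(\A_2\times\A_1;\V_\lambda\otimes V')$. The group $H^4_c(S\times\A_1;\V_\lambda\otimes V')$ has weight $2$. Hence the residue of $x$ is the image of a non-zero class in $H^3(\M_2;\V_{1,1})$ under an equivariant embedding
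$$\xi\colon V_{1,1}\boxtimes V_0\to V_\lambda\otimes V'.$$

The class $\nu$ extends over $\Delta$, as it vanishes on separating twists. Let $\theta=\omega''-\omega'$ be the difference of the symplectic forms of $V''$ and $V'$. By Johnson's formula for bounding pair maps, the restriction of $\nu$ to a fibre of $\M_{2,1}\to\M_2$ is a non-zero multiple of
$$V'\to V_{1,1,1},\qquad v\mapsto v\wedge\theta.$$
The Leray spectral sequence of $\Delta\to\M_2\times\A_1$ degenerates. So the product we want has non-zero residue, provided that the composite of $\xi$ with $y\otimes v\mapsto y\otimes(v\wedge\theta)$ and with the pairing is non-zero.

For $\lambda=(1,1,1)$, the embedding $\xi$ is unique up to a scalar. The composite sends $e_1\wedge e_2$ to a non-zero multiple of $(e_1\wedge\theta)\wedge(e_2\wedge\theta)$. This is a non-zero vector of non-zero weight, so it lies in $V_{2,2}$.

For $\lambda=(2,1)$, we may omit the projection to $V_{2,1,1}$, because $H^6(\M_3;\V_{1,1})=0$. We show that
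$$X\otimes u\otimes v\longmapsto X(v\wedge\theta)\otimes u$$
is non-zero on every possible $\xi$. The $\Sp_2$-invariants of $V_{2,1}$ are the sum of the representations $V_{2,1}$ and $V'$ of $\Sp_4$. Each gives one copy of $V_{1,1}$ after tensoring with $V'$.

The first summand lies in $\Sym^2V'\otimes V'$, so its image lies in $V_{1,1,1}\otimes V'$. Identify $V'$ with $V'\wedge\theta$. Then $(e_1^2\otimes e_2-e_1e_2\otimes e_1)\otimes f_1$ maps to $2e_1\otimes e_2-e_2\otimes e_1$, which has a non-zero component in $V_{1,1}$.

The second summand does not lie in $\Sym^2V'\otimes V'$, since the copy of $V'$ there is not traceless. So, after scaling, $w\in V'$ has the component $we_3\otimes f_3-wf_3\otimes e_3$. If $w$ and $v$ are orthogonal, the image of $w\otimes v$ in $V_{1,1,1}\otimes V''$ is a fixed non-zero multiple of
$$(w\wedge v\wedge e_3)\otimes f_3-(w\wedge v\wedge f_3)\otimes e_3.$$
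This is non-zero on $V_{1,1}\subset\bigwedge^2V'$. The two copies of $V_{1,1}$ therefore have independent images.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prod}(b)]
Let $\lambda=(2,2,1)$. As $\dim\partial X=3$, we have $H^9(\partial X;\mathcal F)=0$. By \eqref{sat} and duality, $H^2(\Mct_3;\V_\lambda)$ is pure of weight $7$. The strata of codimension two carry no invariants, because $\lambda$ is odd. So it suffices to prove that the Gysin map of $\iota\colon\Mct_{2,1}\times\A_1\to\Mct_3$ is injective on $H^1$ with coefficients in $\V_\lambda$. That group is spanned by a class $\eta$, corresponding to the unique copy of $V'\boxtimes V_0$ in $V_\lambda$.

Take a non-isotrivial family $\mathcal C$ of genus $2$ curves of compact type over a complete curve, and fix the elliptic tail. The family has $\delta>0$ nodes, counted with multiplicity, and its Hodge bundle has degree $\delta/5$. The class $\langle\eta,\eta\rangle\in H^2(\mathcal C;\Q)$ has some degree $d\ne0$ on the fibres. It vanishes on the Weierstrass divisor, because $\eta$ does.

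The class of the Weierstrass divisor is $3\omega-\frac65\delta F$, where $\omega$ is the relative canonical class and $F$ is a fibre. Hence $\int_{\mathcal C}\omega\langle\eta,\eta\rangle=\frac25\delta d$. The self-intersection formula for $\iota$ gives
$$\int_{\mathcal C}\langle\iota^*\iota_*\eta,\eta\rangle=\Big(-\frac25\pm\gamma\Big)\delta d.$$
The second term comes from the reducible fibres, where the two elliptic tails can be exchanged. Explicitly, consider the two-dimensional multiplicity space of $V_0\boxtimes V_1\boxtimes V_0$ in $V_\lambda$. Let $v$ be the vector in it defined by $V'\boxtimes V_0$, and let $\sigma$ exchange the first and third factors. Then $\gamma=\langle v,\sigma v\rangle/\langle v,v\rangle$.

We compute $\gamma$ with Casimir operators, normalized to act on $V_\mu$ by $\langle\mu,\mu+2\rho\rangle$. Let $C_{ij}$ be the operator of the copy of $\Sp_4$ on factors $i,j$. On our multiplicity space,
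$$C_{12}+C_{23}+C_{13}=C_{\Sp_6}+C_{\Sp_2^3}=31+3.$$
The operator $C_{13}$ has eigenvalues $8$ and $20$, coming from $V_{1,1}$ and $V_{2,2}$. The operator $C_{12}$ has eigenvalues $5$ and $15$, coming from $V_1$ and $V_{2,1}$. So $C_{12}=15-10P$ and $C_{23}=15-10P'$, where $P,P'$ are the orthogonal projections onto $v,\sigma v$.

The eigenvalues $1\pm\gamma$ of $P+P'$ are therefore $\frac25$ and $\frac85$. Thus $\gamma=\pm\frac35$, and $\iota_*\eta\neq0$.
\end{proof}

For $\lambda=(2,1)$ the same computation gives $\gamma=\pm\frac25$, in agreement with $H^2(\M_3;\V_{2,1})\ne0$.

\section{Totaro's complex}\label{conf}

We recall the model for the cohomology of $F(C,n)$ and use it to prove Proposition~\ref{fibre}. By \cite{Tot}, the ring $\gr^WH^\bullet(F(C,n);\Q)$ is the cohomology of an algebra generated over $H^\bullet(C^n;\Q)$ by classes $G_{ij}$. These have degree $1$ and weight $2$, and $dG_{ij}$ is the class of the diagonal. We use the Lie-theoretic form of this complex, which goes back to Getzler (\cite{Ge}, see also \cite{Kn}).

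Let $U$ be a vector space of large dimension, with Schur functors $U_\mu$. We encode $\Sc{\mu'}$ by $U_\mu$, so that $\In{\mu'}$ corresponds to $\bigwedge U\otimes U_\mu$. Let $\g$ be the free Lie algebra on $U^*$, and let $Y=\bigoplus Y_k$ be its graded dual. Then
$$Y_1=U,\quad Y_2=U_{1,1},\quad Y_3=U_{2,1},\quad Y_4=U_{3,1}+U_{2,1,1},$$
$$Y_5=U_{4,1}+U_{3,2}+U_{3,1,1}+U_{2,2,1}+U_{2,1,1,1}.$$
The Chevalley--Eilenberg complex $(\bigwedge Y,\delta)$ has cohomology $\Q\oplus U$. So $Z=\bigwedge^2Y/\delta Y$ is identified by $\delta$ with the space of closed $3$-forms. It starts with $Z_3=\bigwedge^3U$.

For all $n$ together, Totaro's complex is
$$\mathcal E=C^\bullet\big(\g;\Sym(V\otimes Y)\otimes\textstyle\bigwedge Y\big).$$
For $y\in Y_k$, it has generators $b(y)\in\bigwedge Y$, $x_v(y)\in V\otimes Y$ and $c(y)\in C^1(\g)$. They represent $k$ points joined by $k-1$ classes $G_{ij}$ and decorated by $1$, by $v\in H^1(C)$ and by the point class, respectively. Their degrees are $k-1,k,k+1$, and their weights are $2k-2,2k-1,2k$. The differential is the sum of the Chevalley--Eilenberg differential and the Koszul differential
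$$b(y)\mapsto\delta y\in\textstyle\bigwedge^2Y=\Sym^2(V\otimes Y)^{\Sp_6}.$$
Pull-back along a forgetful map is multiplication by $b(U)$.

\begin{lem}\label{deriv}
Up to a non-zero constant, $\partial_\tau$ is induced by the derivation that kills $b$ and $c$ and sends $x_v(y)$ to $\iota_v\tau\otimes\delta y\in\bigwedge^2V\otimes\bigwedge^2Y\subset\Sym^2(V\otimes Y)$.
\end{lem}

\begin{proof}
Carry out Totaro's construction over $\M_3$, and let $\pi$ be the universal curve. The direct image of $\Q$ from $\M_{3,n}$ acquires a filtration. Its graded pieces are sums of shifted tensor powers of $R\pi_*\Q\cong\Q\oplus\V_1[-1]\oplus\Q(-1)[-2]$, and its connecting morphisms are Gysin maps of diagonals.

The components of the Gysin map in $\mathrm{Hom}$ give the differential of $\mathcal E$. The components in $\mathrm{Ext}^1$ give the extensions between consecutive graded pieces of $R^q$. Since $H^1(\M_3;\V_1)=0$, the only such component lies in $\mathrm{Ext}^1(\V_1,\V_1^{\otimes2})$. It is the class of the Gross--Schoen cycle, which is a non-zero multiple of $\nu$ (see \cite{PTY}).
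\end{proof}

For a graded $\g$-module $T$, the cohomology $H^\bullet(\g;T)$ is that of the two-term complex $T\to U\otimes T$. So the difference of $H^0$ and $H^1$ is given by the Littlewood--Richardson rule.

\begin{lem}\label{lie}
The map $\delta$ identifies $H^0(\g;Z)$ with $H^0(\g;\bigwedge^3Y)$. In degree $k$ with respect to $U$, we have
$$\begin{array}{c|l|l|l}
T&H^0(\g;T)&H^1(\g;T)&\text{range}\\\hline
\Q&\Q&U&\text{all }k\\
\bigwedge^2Y&U_{1,1}&U_{1^4}+U_{2,2,1}&k\le5\\
Z&U_{1^3}+U_{2,2}+U_{3,1,1}&U_{1^4}+U_{2,2,1}&k\le5\\
\bigwedge^3Y&U_{1^3}+U_{2,2}+U_{3,1,1}&U_{1^5}&k\le5\\
\mathbb S_{2,1}Y&U_{2,1}+U_{2,1,1}+U_{1^4}&0&k\le4
\end{array}$$
where $\mathbb S_\lambda$ denotes the Schur functor.
\end{lem}

\begin{proof}
Invariant forms are closed, which gives the first claim.

An invariant alternating $2$-form $\beta$ satisfies $\beta([x,y],z)=-\beta([y,z],x)$. Applying this three times shows that $\beta$ vanishes on $[\g,\g]$. This gives $H^0$, and hence $H^1$, for $\bigwedge^2Y$.

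The group $H^1(\g;Z)$ is a quotient of $H^1(\g;\bigwedge^2Y)$. For $Z$, the difference $H^0-H^1$ in degrees $3,4,5$ is $U_{1^3}$, $U_{2,2}-U_{1^4}$ and $U_{3,1,1}-U_{2,2,1}$. This gives the row of $Z$, and then that of $\bigwedge^3Y$.

Finally, in degree $4$ the group $H^1(\g;Y^{\otimes3})$ is the quotient of $U^{\otimes4}$ in which the first factor commutes with each of the others. It equals $\Sym^4U$, so it belongs entirely to $\Sym^3Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{fibre}]
By the invariant theory of $\Sp_6$, the multiplicity space of $V_\lambda$ in $\Sym(V\otimes Y)$ is a quotient of $\mathbb S_\lambda Y\otimes\Sym(\bigwedge^2Y)$. For $\lambda=0$, the relations start with the Pfaffians, which have eight factors $x$. The only relations with at most five factors $x$ are $\bigwedge^5Y\subset\bigwedge^3Y\otimes\bigwedge^2Y$, for $\lambda=(1,1,1)$. They express that $\bigwedge^5V\cong V$ does not contain $V_{1,1,1}$. These facts follow from the modification rule for branching from $\GL_6$ to $\Sp_6$; see \cite{SSW}.

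Hence the multiplicity complex $\mathcal E_\lambda$ fits into an exact sequence
$$0\to\mathcal R_\lambda\to\tilde{\mathcal E}_\lambda\to\mathcal E_\lambda\to0,\qquad
\tilde{\mathcal E}_\lambda=C^\bullet\big(\g;\mathbb S_\lambda Y\otimes\Sym(\textstyle\bigwedge^2Y)\otimes\bigwedge Y\big).$$
The map $\delta\colon Y\to\bigwedge^2Y$ has kernel $U$ and cokernel $Z$, and $\g$ has cohomological dimension one. Taking Koszul homology first, we obtain
$$H^\bullet(\tilde{\mathcal E}_\lambda)\cong\textstyle\bigwedge U\otimes\bigoplus_{e\ge0}\bigoplus_{i=0,1}H^i(\g;\mathbb S_\lambda Y\otimes\Sym^eZ).$$
A summand $U_\mu$ of the group with indices $e,i$ contributes $\Ll^{|\mu|-|\lambda|-e}\,t^{|\mu|+i}\,m_{\mu'}$.

\emph{Parts (a) and (b).} The complex $\mathcal R_\lambda$ vanishes for $n\le4$, and $\mathcal R_0$ lies in degrees at least $8$. For $\lambda\ne(1,1,1)$, the complex $\mathcal R_\lambda$ vanishes for $n\le5$ and lies in degrees at least $6$. So Lemma~\ref{lie} gives all assertions for $\lambda\ne(1,1,1)$, with
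$$A=\textstyle\bigwedge U\otimes\big(H^0(\g;Z)_6\oplus\Sym^2Z_3\big).$$

The complex $\mathcal R=\mathcal R_{1,1,1}$ starts in degree $5$, with the cocycles $\bigwedge U\otimes\bigwedge^5U$. They have weight $5$, whereas $H^5(\tilde{\mathcal E}_{1,1,1})$ has weight $7$. They therefore contribute the term $\Ll t^4m_5$ to $f_{1,1,1}$. For $n=5$ this is all of $\mathcal R$, which completes (b).

In degree $6$, the complex $\mathcal R$ is
$$\textstyle\bigwedge U\otimes\big(\bigwedge^4U\otimes Y_2\ \oplus\ \bigwedge^5U\otimes b(Y_2)\big).$$
The Koszul differential $\bigwedge^5U\otimes\bigwedge^2U\to\bigwedge^3U\otimes\Sym^2(\bigwedge^2U)$ is injective. Indeed, a tensor in its kernel changes sign when the last two pairs of entries are exchanged. It is then alternating in all seven entries, so it is also invariant under this exchange.

On the first summand, the differential is the natural map $\bigwedge^4U\otimes\bigwedge^2U\to\bigwedge^5U\otimes U$, with kernel $U_{2,2,1,1}$. Thus $H^6(\mathcal R)=\bigwedge U\otimes U_{2,2,1,1}$.

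Its map to $H^6(\tilde{\mathcal E}_{1,1,1})$ is induced by $\bigwedge^4U\otimes\bigwedge^2U\to\bigwedge^3U\otimes Z_3$. This is the lowering operator of $\mathfrak{sl}_2$ on $\bigwedge^6(U\oplus U)$, from weight $2$ to weight $0$, so it is injective. Hence $H^6(\mathcal R)$ adds nothing to $H^5(\mathcal E_{1,1,1})$. This completes (a).

\emph{Part (c).} On $\Sp_6$-invariants, the derivation of Lemma~\ref{deriv} is induced by $\delta\colon\bigwedge^2Y\to\bigwedge^3Y$. So it lifts to a map $\tilde{\mathcal E}_0\to\tilde{\mathcal E}_{1,1,1}$. By Lemma~\ref{lie}, this map identifies $H^0(\g;Z)$ with $H^0(\g;\bigwedge^3Y)$. It also embeds $\Sym^2Z_3=U_{2,2,2}+U_{2,1^4}$ into $\bigwedge^3U\otimes Z_3$. These images meet the image $U_{2,2,1,1}\subset\bigwedge^3U\otimes Z_3$ of the generators of $H^6(\mathcal R)$ only in zero. This proves (c).

\emph{Part (d).} Let $u_1,u_2,u_3\in U$ be independent, and set $(y_1,y_2,y_3)=(u_1,u_2,u_1\wedge u_2)$. Then $\det(x_{e_i}(y_j))_{i,j\le3}$ is a highest weight vector of $V_{1,1,1}\otimes U_{2,2}$. For $\tau=e_1\wedge e_2\wedge f_3$, the derivation sends it to a non-zero multiple of the square of $\det(x_{e_i}(u_j))_{i,j\le2}$. This square is a highest weight vector of $V_{2,2}\otimes U_{2,2}$. As $V_{2,2}$ occurs once in $V_{1,1,1}^{\otimes2}$, the first assertion follows.

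For $X=v^2\in\Sym^2V$, put
$$p_X(u_1,u_2,u_3)=\sum_{\text{cyclic}}x_v(u_1)\,x_v(u_2\wedge u_3),$$
and extend linearly in $X$. This element is $\g$-invariant. Its image under $\partial_\tau$ is a fixed non-zero multiple of $X\tau\otimes(u_1\wedge u_2\wedge u_3)\in V_{1,1,1}\otimes\bigwedge^3U$.

The products $p_X\cdot x_v(u)$ define a map from $\Sym^2V\otimes V\otimes\bigwedge^3U\otimes U$ to $H^4(\mathcal E)$, and $\partial_\tau$ kills $x_v(u)$. Multiplication of $V_{1,1,1}\otimes\bigwedge^3U$ by $V\otimes U$ is injective on the Cartan component $V_{2,1,1}\otimes U_{2,1,1}$. So on $V_{2,1}\otimes U_{2,1,1}$ the $V_{2,1,1}$-component of $\partial$ is a non-zero multiple of $\varphi$.

The pairing $\varphi$ is non-zero. Indeed, it sends $(e_1^2\otimes e_2-e_1e_2\otimes e_1)\otimes(f_1\wedge e_2\wedge e_3)$ to a non-zero multiple of $(e_1\wedge e_2\wedge e_3)\otimes e_2\in V_{2,1,1}$. Hence the products above span the unique copy of $V_{2,1}\otimes U_{2,1,1}$ in $H^4(\mathcal E)$, and the second assertion follows.
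\end{proof}

\end{document}
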